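\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,float,enumitem}
\usepackage[colorlinks=true]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\pp}[1]{\lVert #1\rVert_p^p}

\title{An Elementary PTAS for $\ell_p$-Low Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an $n\times d$ matrix $A$ with $n\ge d$, entrywise $\ell_p$-low rank
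approximation asks for a matrix $X$ of rank at most $k$ that minimizes
$\sum_{i,j}|A_{i,j}-X_{i,j}|^p$. Ban, Bhattiprolu, Bringmann, Kolev, Lee and
Woodruff proved that for $0<p<2$ and polynomially bounded integer entries, a
$(1+\eps)$-approximation can be found in time $n^{\poly(k/\eps)}$. We give a
short proof of their theorem that uses only Cramer's rule, a volume comparison
and Hoeffding's lemma. The algorithm is deterministic, is the same for every
fixed $p\in(0,\infty)$, and needs no bound on the entries of $A$.
\end{abstract}

\section{Introduction}

In low rank approximation one looks for an $n\times k$ matrix $U$ and a
$k\times d$ matrix $V$ whose product is close to a given matrix $A$. If the
error is the sum of the squared entries of $A-UV$, the singular value
decomposition gives the answer. Summing $p$-th powers with $p<2$ makes the fit
less sensitive to outliers, but it also makes the problem harder to solve.

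Chierichetti et al.~\cite{CGK} showed for $p\ge1$ that taking $U$ to be the best
$k$ columns of $A$ loses a factor of at most $k+1$ in the norm. Ban et
al.~\cite{Ban} obtained the first polynomial time approximation scheme (PTAS),
for constant $k$ and $0<p<2$. Their algorithm guesses a $p$-stable sketch of the
optimal $U$ and fits each column of $V$ by minimizing a median. The sketch is so
small that it can fail on some columns, and the heart of their proof is to bound
the damage. This takes a subspace embedding for quantiles, tail bounds for
medians and upper quantiles, and a division of the columns into good, small bad
and large bad ones. The argument is given for $p=1$ and then adapted to $1<p<2$
and to $0<p<1$. We ask: \emph{can the search be arranged so that a failed
estimate is never expensive?} It can, and all of these steps then become
unnecessary.

\subsection{Our Results}

\begin{definition}[Entrywise $\ell_p$-Rank-$k$ Approximation]
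The input is a matrix $A\in\R^{n\times d}$ with $n\ge d$ and an integer
$k\ge1$. Let $\opt$ be the minimum of $\pp{X-A}=\sum_{i,j}|X_{i,j}-A_{i,j}|^p$
over matrices $X$ of rank at most $k$. An $\alpha$-approximation is a pair
$U\in\R^{n\times k}$, $V\in\R^{k\times d}$ with $\pp{UV-A}\le\alpha\cdot\opt$.
\end{definition}

\begin{thm}[PTAS for $0<p<\infty$]\label{thm:main}
Fix $p\in(0,\infty)$. A deterministic algorithm, given $A$, $k$ and
$\eps\in(0,1)$, computes a $(1+\eps)$-approximation in time
$n^{\poly(k/\eps)}$.
\end{thm}

As in~\cite{Ban}, time is measured on a unit cost RAM. We count $x\mapsto|x|^p$
as one operation, and Remark~\ref{rem:bits} explains why finite precision is
enough. The case $0<p<2$, with integer entries bounded by $\poly(n)$, is the
main theorem of Ban et al.~\cite[Theorem~1]{Ban}. Their results for $p=0$ and
their lower bounds are separate, and we do not revisit them.

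\subsubsection*{Related Work}

For $1\le p<2$, Mahankali and Woodruff~\cite{MW} achieve time
$2^{\poly(k/\eps)}+\poly(nd)$ with no bound on the entries, but their output has
rank up to $3k$. Anderson, Bakshi and Hopkins~\cite{ABH} give a PTAS for even
$p$ and bounded integer entries by rounding a convex programming hierarchy. They
leave odd $p>2$ open, a case that Theorem~\ref{thm:main} covers.

For $p\ge1$, Woodruff and Yasuda~\cite{WY} show that $\poly(k/\eps)$ weighted
rows preserve $\pp{UV-A}$ for a fixed $U$ and all $V$. Such a coreset is a
natural substitute for the sketch in~\cite{Ban}, but it carries the same
difficulty inside its proof. That proof uses Lewis weights, a subspace
embedding, a deviation bound valid at all scales, and again a separate treatment
of the columns on which sampling fails. We need no guarantee of this strength.

\subsection{Our Techniques}

Let $e_j$ be, roughly, the $\ell_p$ error of an optimal solution in column $j$.
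We start from the decomposition behind the column selection theorem
of~\cite{CGK}. The optimal matrix can be written as $(C+W^*)V^*$, where $C$
consists of $k$ rescaled columns of $A$, each column of $W^*$ has norm at most
$1$, and column $j$ of $V^*$ has entries of size at most $e_j$. We can afford to
guess $C$, but not $W^*$.

Our main observation concerns the penalized regression cost
$\pp{Cv-A_j}+\pp{v}$ of the column $A_j$. It can be evaluated without knowing
$W^*$. Its minimum reveals $e_j^p$ up to a factor $\poly(k)$, and the optimal
$v$ attains this minimum up to such a factor. A net of its near-minimizers is
therefore an explicit list of $(2k/\eps)^{O(k)}$ candidates for column $j$ of
$V$. One candidate is nearly optimal, and \emph{every} candidate has true cost
at most $\poly(k)\,e_j^p$.

To choose from the lists, we guess $\poly(k/\eps)$ sampled rows of $W^*$ and
estimate how much $W^*$ changes the known quantity $\pp{Cv-A_j}$. On the lists,
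the estimates are averages of bounded random variables. So the worst error in
each list is small in expectation, and we add these expectations over the
columns.

The other ingredients have precedents. Guessing a short summary of $U$ and then
solving for $V$ is the plan of~\cite{RSW,Ban}. Choosing from short lists with an
exhaustively guessed sample is the classical method for dense constraint
satisfaction problems~\cite{AKK,AIM}, a subject that Cohen-Addad et
al.~\cite{CFG} connected to $\ell_0$-low rank approximation. Refining a crude
solution appears in~\cite{MW,ABH}, and \cite{MW} also uses cost bounds for
individual columns, selected by a linear program. Estimating differences of
costs while ignoring coordinates with a large residual comes from active
regression, in particular from Musco et al.~\cite{MMWY}.

\paragraph{Paper Outline:} Section~\ref{sec:prelim} collects standard facts.
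Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $A_j$ for column $j$ of a matrix $A$ and $A_{i,:}$ for row $i$. All
norms are entrywise, and constants in $O(\cdot)$ depend only on $p$. Since
$|a_1+\dots+a_s|\le s\max_l|a_l|$, for every $p>0$ and all vectors
$x_1,\dots,x_s$ we have
\begin{equation}\label{eq:tri}
\pp{x_1+\dots+x_s}\le s^p\big(\pp{x_1}+\dots+\pp{x_s}\big).
\end{equation}
We use this in place of the triangle inequality, often without comment. In
particular, if each column of $W\in\R^{n\times k}$ satisfies $\pp{W_l}\le1$,
then for all $y\in\R^n$ and $v\in\R^k$,
\begin{equation}\label{eq:W}
\pp{y+Wv}\le(k+1)^p\big(\pp{y}+\pp{v}\big).
\end{equation}

\begin{fact}\label{fact:cramer}
Among any $s$ vectors spanning a $k$-dimensional space there is a basis in which
all $s$ vectors have coordinates in $[-1,1]$. It can be found by comparing
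$\binom sk$ determinants.
\end{fact}

\begin{proof}
Identify the space with $\R^k$ and take $k$ of the vectors whose determinant is
largest in absolute value. By Cramer's rule, each coordinate is the determinant
of $k$ of the vectors divided by this largest one.
\end{proof}

\begin{fact}\label{fact:g}
For $\eta\in(0,\frac12]$ and $y,z\in\R$, let $g(y,z)=|y+z|^p-|y|^p$ if
$|z|\ge\eta|y|$, and let $g(y,z)=0$ otherwise. Then
\[
|g(y,z)|\le(2/\eta)^p|z|^p
\qquad\text{and}\qquad
|y+z|^p=|y|^p+g(y,z)\pm O(\eta)|y|^p .
\]
\end{fact}

\begin{proof}
If $|z|\ge\eta|y|$, then both $|y|$ and $|y+z|$ are at most $2|z|/\eta$.
Otherwise $|y+z|=(1+\theta)|y|$ with $|\theta|<\eta$, and
$(1+\theta)^p=1\pm O(\eta)$.
\end{proof}

\begin{fact}\label{fact:max}
If each of $Y_1,\dots,Y_N$ is an average of $m$ independent random variables
with values in $[-H,H]$, then
$\Ex\max_a|Y_a-\Ex Y_a|\le H\sqrt{2\ln(2N)/m}$.
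\end{fact}

\begin{proof}
For $\lambda>0$, Hoeffding's lemma~\cite[Lemma~2.2]{BLM} gives
$\Ex\exp(\pm\lambda(Y_a-\Ex Y_a))\le\exp(\lambda^2H^2/(2m))$. Add these $2N$
bounds and apply Jensen's inequality. This shows that the expected maximum is at
most $\ln(2N)/\lambda+\lambda H^2/(2m)$. Now minimize over $\lambda$.
\end{proof}

\section{\texorpdfstring{$\ell_p$}{lp}-Approximation Algorithm}\label{sec:alg}

\subsection{Setup}\label{sec:setup}

If $A$ has rank at most $k$ we factor it exactly, so assume that its rank is
larger. Then $k<d\le n$. Fix an optimal matrix $X$ and put $E=X-A$. The rank of
$X$ is exactly $k$, since otherwise we could improve $X$ by copying a column
of $A$.

\paragraph{Scaling.}
For each set $J$ of $k$ columns, project the columns of $A$ orthogonally onto
the span of $A_J$ and record the largest absolute entry of the residual. Let
$\phi>0$ be the least number recorded. Clearly $\opt\le n^2\phi^p$. Conversely,
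Fact~\ref{fact:cramer} gives $X=X_JZ$ with $\|Z\|_\infty\le1$ for some $J$, so
\[
\phi\le\|A_JZ-A\|_2=\|E-E_JZ\|_2\le n(k+1)\|E\|_\infty\le n^2\,\opt^{1/p}.
\]
We compute $\phi$ in time $n^{O(k)}$ and rescale $A$ so that
$\phi=n^{2+\lceil1/p\rceil}$. From now on, $n\le\opt\le n^{O(1)}$.

\paragraph{Decomposing the optimum.}
Let $e_j=\lfloor\|E_j\|_p\rfloor+1$. These are positive integers of size
$n^{O(1)}$, and
\begin{equation}\label{eq:sum}
\sum_j e_j^p\le2^p(\opt+d)=O(\opt).
\end{equation}
Following~\cite{CGK}, apply Fact~\ref{fact:cramer} to the vectors $X_j/e_j$, and
let $j_1,\dots,j_k$ index the resulting basis. Let $C$ and $W^*$ be the
$n\times k$ matrices with columns $A_{j_l}/e_{j_l}$ and $E_{j_l}/e_{j_l}$,
respectively. The columns of $W^*$ have norm at most $1$, and the columns of
$C+W^*$ are the basis. Hence for each $j$ there is a vector $v_j^*\in\R^k$ with
\begin{equation}\label{eq:dec}
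X_j=(C+W^*)v_j^*,\qquad\|v_j^*\|_\infty\le e_j .
\end{equation}
Define the penalized cost
\[
F_j(v)=1+\pp{Cv-A_j}+\pp{v}=1+\pp{Mv-b_j},
\quad\text{where }
M=\begin{bmatrix}C\\ \mathrm{Id}_k\end{bmatrix},\ \
b_j=\begin{bmatrix}A_j\\0\end{bmatrix}.
\]
It depends only on $A$ and $C$, yet it determines the scale of $e_j$. Put
$K=(2k+2)^{p+2}$.

\begin{lem}\label{lem:scale}
For all $v\in\R^k$ we have $e_j^p\le KF_j(v)$. Moreover,
$2^{p+1}F_j(v_j^*)\le Ke_j^p$.
\end{lem}

\begin{proof}
Replacing $X_j$ by $(C+W^*)v$ does not raise the rank of $X$, so it cannot lower
the error. By~\eqref{eq:W},
\[
e_j^p\le2^p\big(1+\pp{E_j}\big)\le2^p\big(1+\pp{(Cv-A_j)+W^*v}\big)
\le2^p(k+1)^pF_j(v).
\]
Next, \eqref{eq:dec} gives $Cv_j^*-A_j=E_j-W^*v_j^*$ and $\pp{v_j^*}\le ke_j^p$.
By~\eqref{eq:W} again,
\[
F_j(v_j^*)\le1+(k+1)^{p+1}e_j^p+ke_j^p\le2(k+1)^{p+1}e_j^p.\qedhere
\]
\end{proof}

\subsection{The Algorithm}

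Let $c$ be a sufficiently large integer depending only on $p$, and set
\[
\eta=\frac{\eps}{cK^3},\qquad
\delta=\frac{\eta^{p+1}}{K},\qquad
N=\Big(\frac{6^{p+1}}{\delta}\Big)^{k/p},\qquad
m=\Big\lceil\frac{2\ln(2N)}{\delta^2}\Big\rceil=\poly(k/\eps).
\]
Let $\gamma$ be the largest power of $\frac12$ with $2n(k\gamma)^p\le\delta$.
Let $\Gamma$ be the set of multiples of $\gamma$ in $[-n^c,n^c]$, so that
$|\Gamma|=(n/\eps)^{O(1)}$.

A \emph{sample} $S$ is a sequence of at most $m$ pairs $(i,w)$, where $i\in[n]$
and $w\in\Gamma^k$ is a nonzero row vector. One should think of $w$ as a guess
for row $i$ of $W^*$. With $g$ as in Fact~\ref{fact:g}, define
\begin{equation}\label{eq:est}
\est_j^S(v)=\pp{Cv-A_j}
+\frac1m\sum_{(i,w)\in S}\frac{k}{\pp{w}}\,g\big((Cv-A_j)_i,\,wv\big).
\end{equation}
To \emph{guess} an object means to try all of its possible values.

\begin{algorithm}[H]
\caption{$(1+\eps)$-approximation for a matrix $A$ scaled as in
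Section~\ref{sec:setup}}\label{alg}
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item \textbf{Guess} $j_1,\dots,j_k\in[d]$ and
$e_{j_1},\dots,e_{j_k}\in[n^c]$. Form $C$ and the rank-$k$ matrix $M$.
\item Let $I$ index a basis of the rows of $M$ as in Fact~\ref{fact:cramer}.
For each $j\in[d]$, \textbf{set}
\[
G_j=\{v\in\R^k:(Mv-b_j)_I\in\Gamma^k\},\qquad r_j=K^2\min_{v\in G_j}F_j(v).
\]
Greedily choose a maximal list $L_j\subseteq\{v\in G_j:F_j(v)\le r_j\}$ in which
$\pp{M(v-v')}>\delta r_j$ for all distinct $v,v'$.
\item \textbf{Guess} a sample $S$.
\item For each $j\in[d]$, \textbf{set} $V_j$ to a minimizer of $\est_j^S$ over
$L_j$.
\item For each $i\in[n]$, \textbf{set} $U_{i,:}$ to a minimizer of
$\pp{uV-A_{i,:}}$ over $u\in C_{i,:}+\Gamma^k$.
\item \textbf{Return} the pair $(U,V)$ of least error over all guesses.
\end{enumerate}
\end{algorithm}

\subsection{Correctness}

Suppose that the guess in Step~1 is right. Round each entry of $W^*$ toward zero
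to a multiple of $\gamma$, and call the result $W$. Its entries lie in $\Gamma$
and its columns still have norm at most $1$. We measure candidates for column
$j$ by
\[
\cost_j(v)=\pp{(C+W)v-A_j}.
\]
We first show that each list is short and contains a good candidate.

\begin{lem}\label{lem:list}
For every $j\in[d]$:
\begin{enumerate}[label=(\roman*),nosep]
\item $r_j\le K^3e_j^p$;
\item some $v\in L_j$ has $\cost_j(v)\le\pp{E_j}+O(\eta)r_j$;
\item $|L_j|\le N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{lem:scale}, the entries of $Mv_j^*-b_j$ have size at most
$K^{1/p}e_j\le n^c$. The rows of $M$ indexed by $I$ form an invertible matrix,
so rounding the entries indexed by $I$ to $\Gamma$ defines a point $v'\in G_j$.
Each row of $M$ is a combination of those $k$ rows with coefficients in
$[-1,1]$. Therefore
\[
\pp{M(v'-v_j^*)}\le(n+k)(k\gamma)^p\le\delta\le1 .
\]
It follows that $F_j(v')\le1+2^pF_j(v_j^*)\le2^{p+1}F_j(v_j^*)$. The two bounds
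of Lemma~\ref{lem:scale} now give
\begin{equation}\label{eq:r}
F_j(v')\le Ke_j^p\le r_j\le K^2F_j(v')\le K^3e_j^p .
\end{equation}

(ii) By~\eqref{eq:r}, the point $v'$ was eligible for $L_j$. By maximality, some
$v\in L_j$ has $\pp{M(v-v')}\le\delta r_j$. As $r_j\ge1$, this implies
$\pp{M(v-v_j^*)}\le2^{p+1}\delta r_j$. By~\eqref{eq:dec},
$\cost_j(v)=\pp{E_j+z}$, where
\[
z=(C+W)(v-v_j^*)+(W-W^*)v_j^* .
\]
Bounding the first term by~\eqref{eq:W} and the second entry by entry, we get
\[
\pp{z}\le2^p\Big((k+1)^p\pp{M(v-v_j^*)}+n(k\gamma e_j)^p\Big)
=O(K\delta r_j)=O(\eta^{p+1}r_j).
\]
Fact~\ref{fact:g} gives $\pp{E_j+z}\le(1+O(\eta))\pp{E_j}+(2/\eta)^p\pp{z}$.
Since $\pp{E_j}\le r_j$, this proves (ii).

(iii) The set $B(t)=\{x\in\R^k:\pp{Mx}\le t\}=t^{1/p}B(1)$ has finite positive
volume for $t>0$. By~\eqref{eq:tri} and the separation in Step~2, the sets
$v+B(\delta r_j/2^{p+1})$ for $v\in L_j$ are disjoint. Fix $v_0\in L_j$. All
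these sets lie in $v_0+B(3^{p+1}r_j)$, as one sees by applying~\eqref{eq:tri} to
$M(v+x-v_0)=(Mv-b_j)+Mx-(Mv_0-b_j)$. Comparing volumes gives
$|L_j|\le(6^{p+1}/\delta)^{k/p}$.
\end{proof}

Next we show that a single sample serves all of the lists.

\begin{lem}\label{lem:sample}
There is a sample $S$ with
$\sum_j\max_{v\in L_j}|\est_j^S(v)-\cost_j(v)|\le O(\eta)\sum_jr_j$.
\end{lem}

\begin{proof}
Form $S$ by $m$ independent trials. Each trial adds the pair $(i,W_{i,:})$ with
probability $\pp{W_{i,:}}/k$. These probabilities sum to at most $1$, and with
the remaining probability the trial adds nothing.

Fix $j$ and $v\in L_j$, and let $y=Cv-A_j$. Since $F_j(v)\le r_j$, both $\pp{y}$
and $\pp{v}$ are at most $r_j$. Zero rows of $W$ are never drawn, but
$g(\cdot,0)=0$. Hence, by Fact~\ref{fact:g},
\[
\Ex\,\est_j^S(v)=\pp{y}+\sum_{i=1}^ng(y_i,W_{i,:}v)=\cost_j(v)\pm O(\eta)r_j .
\]
Also $|wv|^p\le k^p\pp{w}\pp{v}$. So, by the first bound of Fact~\ref{fact:g},
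each trial contributes to the sum in~\eqref{eq:est} a term of absolute value at
most
\[
k^{p+1}(2/\eta)^pr_j\le K\eta^{-p}r_j=\eta r_j/\delta .
\]
We have $|L_j|\le N$ and $\sqrt{2\ln(2N)/m}\le\delta$, so Fact~\ref{fact:max}
gives
\[
\Ex\max_{v\in L_j}\big|\est_j^S(v)-\Ex\,\est_j^S(v)\big|\le\eta r_j .
\]
Thus $\Ex\max_{v\in L_j}|\est_j^S(v)-\cost_j(v)|\le O(\eta)r_j$. Sum over $j$,
and take an outcome $S$ for which the sum is at most its expectation.
\end{proof}

\subsection{Finishing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the iteration of Algorithm~\ref{alg} in which Step~1 guesses correctly
and Step~3 guesses the sample of Lemma~\ref{lem:sample}. Since $V_j$ minimizes
the estimate over $L_j$,
\[
\cost_j(V_j)\le\min_{v\in L_j}\cost_j(v)
+2\max_{v\in L_j}|\est_j^S(v)-\cost_j(v)| .
\]
Sum over $j$ and use Lemmas~\ref{lem:list} and~\ref{lem:sample} and
inequality~\eqref{eq:sum}:
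\[
\pp{(C+W)V-A}\le\opt+O(\eta)\sum_jr_j\le\big(1+O(\eta K^3)\big)\opt .
\]
The hidden constant does not depend on $c$, so this is at most $(1+\eps)\opt$
for large $c$. Each row of $C+W$ is available in Step~5, so $U$ does at least as
well as $C+W$.

Step~1 has $n^{O(k)}$ possible guesses, and Step~3 has at most
$(1+n|\Gamma|^k)^m$. Whatever the guesses are, $|G_j|=|\Gamma|^k$, and the other
steps take time $m\,(n/\eps)^{O(k)}$. The total time is
$(n/\eps)^{O(km)}=n^{\poly(k/\eps)}$.
\end{proof}

\begin{remark}[Finite precision]\label{rem:bits}
Suppose that $p$ is rational and that $A$ has rational entries of $b$ bits.
Round $K$ up to a power of $2$, and round $\eta$ and $\delta$ down to powers of
$2$. Every candidate row or column is then rational, with
$\poly(n,b,\log(1/\eps))$ bits, and $p$-th powers are used only to compare
candidates. In Step~2 we may overestimate $F_j$ and $\pp{M(v-v')}$ by a factor
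of up to $2$: the proofs go through once we double $K$ and replace $\delta$ by
$\delta/2$ in the definition of $N$. In Steps~4--6 we may evaluate each
objective to additive error $\eta/n$, which adds only $O(\eta)\le O(\eta)\opt$
to the final error. The algorithm therefore needs
$n^{\poly(k/\eps)}\cdot\poly(b)$ bit operations.
\end{remark}

\end{document}
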